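% Claude. Autonomous unpublished manuscript
\magnification\magstep1
\def\qed{\hfill\vrule height5pt width5pt depth0pt\par\medbreak}
\def\cE{{\cal E}} \def\cF{{\cal F}} \def\cG{{\cal G}}
\def\cX{{\cal X}} \def\cY{{\cal Y}}
\def\P{{\bf P}} \def\C{{\bf C}} \def\Q{{\bf Q}}
\def\R{{\bf R}} \def\Z{{\bf Z}}

\centerline{\bf Almost All Pisot Numbers of Each Degree are}
\centerline{\bf Dynamical Degrees of Plane Birational Maps}
\bigskip

\noindent{\bf \S0. Introduction. }
Diller and Favre [DF, Theorem 5.1] proved that the dynamical degree $\lambda(f)=\lim(\deg f^k)^{1/k}$ of a birational map of the complex projective plane is 1, a Pisot number, or a Salem number. A real algebraic integer $\lambda>1$ is Pisot if its other conjugates lie in the open unit disk, and Salem if they lie in the closed disk with at least one on the circle. Blanc and Cantat [BC, \S1.1] pose the problem of describing which of these numbers occur. They prove that the set of dynamical degrees is well ordered [BC, Theorem D], so many candidates are excluded. For instance, for each integer $t\ge3$ the largest roots of $x^{k+1}-tx^k-1$ form a decreasing sequence of Pisot numbers, and only finitely many of them are dynamical degrees. We will show that the excluded numbers have density zero once the algebraic degree is fixed. Thus the theorem of Diller and Favre is asymptotically sharp in every degree.

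Our maps are compositions of shears:
$$f=L\circ V\circ H_{p-1}\circ\cdots\circ V\circ H_0,\eqno(0.1)$$
$$H_t(x,y)=(x+R_t(y),y),\quad V(x,y)=(x,y+1/x),\quad L(x,y)=(x,y-q).$$
Here $q$ is an integer, and $R_t\in\Q(y)$ has simple poles, all at integers. Such a map is defined over $\Q$ and preserves $dx\wedge dy$.

Write $\Lambda(\Q)\subset\Lambda(\C)$ for the sets of dynamical degrees of plane birational maps defined over $\Q$ and over $\C$. Let $v_k$ be the volume of the set of $c\in\R^k$ for which all roots of $x^k+c_1x^{k-1}+\cdots+c_k$ lie in the open unit disk. For example, $v_1=2$ and $v_2=4$.

\proclaim Theorem 1. Let $d\ge2$. Among the numbers $\lambda\le T$ of degree $d$ which are Pisot or Salem, the proportion belonging to $\Lambda(\Q)$ tends to 1 as $T\to\infty$. The number of elements $\lambda\le T$ of degree $d$ in $\Lambda(\Q)$, and also in $\Lambda(\C)$, is asymptotic to $v_{d-1}T^d/d$.

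This comes from a criterion which applies to individual numbers and involves no congruence conditions.

\proclaim Theorem 2. For $d\ge1$ and $0<\rho<1$ there is a constant $\lambda_0(d,\rho)$ with the following property. If $\lambda\ge\lambda_0(d,\rho)$ is a Pisot number of degree $d$ whose other conjugates have modulus at most $\rho$, then $\lambda=\lambda(f)$ for a map of the form (0.1).

The powers of one Pisot number all have the same degree, and one value of $\rho$ serves for all of them. So Theorem 2 gives:

\proclaim Theorem 3. If $\lambda$ is a Pisot number, then $\lambda^k\in\Lambda(\Q)$ for all but finitely many $k\ge1$.

We do not determine the exceptional set exactly. In particular, we do not decide whether it is finite in each degree. Salem numbers have density zero in Theorem 1, and we make no assertion about them.

The Salem numbers in $\Lambda(\C)$ are known to be those which are spectral radii in the Weyl groups $W_N$, by [BC] and the work of McMullen [M] and Uehara [U]. The closest results for Pisot numbers are those of Bot [Bo], who uses de Jonqui\`eres maps to show that $\Lambda(\C)$ has order type $\omega^\omega$, and of Kim [Ki], who computes dynamical degrees from orbit data and realizes the Pisot numbers up to the golden mean. There the characteristic polynomial is computed from the orbit data. Our task is the reverse one, to produce orbit data for an almost arbitrary polynomial. For tori, K3 and Enriques surfaces, Brandhorst [Br] has solved the realization problem up to powers.

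The geometric idea is taken from Bedford and Kim [BK1]. A shear whose coefficient decays at infinity hardly disturbs the towers of blowups over the line at infinity. So the orbits of the exceptional curves stay in these towers, where they can be followed exactly, while many coefficients of the map remain free. For simple poles the centers of blowup move by affine maps, as in [BK2]. We use the free coefficients to prescribe which singularities cancel, and when. As in [T], we work with a sequence of surfaces. The degree count in \S3 is in the spirit of Halburd [H], and its bookkeeping parallels that of Katz's middle convolution [Ka]. The remaining difficulty is arithmetic: the cancellations must be chosen so as to give a prescribed integer polynomial exactly.

In \S1 we attach a map to a list of words in three letters. We resolve its singularities in \S2 and compute its degrees in \S3. A particular family of lists is chosen in \S4, and this reduces Theorem 2 to one equation in $\Z[z]$. That equation is solved in \S5--6, and Theorem 1 is deduced in \S7.

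\bigskip\noindent{\bf \S1. Construction of $f$. }
A {\it word} is a function $w:\Z\to\{0,1,2\}$ with finitely many {\it jumps}, that is, times $t$ with $w(t)\ne w(t-1)$. A {\it step} is a word with exactly one jump. A {\it list of period $p$} is a finite sequence of words $w_0,\dots,w_{q-1}$, repetitions allowed, which for each $0\le i<p$ contains a step with its jump at $i$. We define $w_\beta$ for all $\beta\in\Z$ by $w_{\beta+q}(t)=w_\beta(t-p)$. At any given time only finitely many of the $w_\beta$ jump.

For $t,\beta\in\Z$ and $\omega\in\{0,1,2\}$, choose numbers $\theta_t(\beta,\omega)\in\omega/3+\Z$ such that
$$\eqalign{\theta_{t+1}(\beta,\omega)&=\theta_t(\beta,\omega)+\cases{1&if $\omega=w_\beta(t)$,\cr0&otherwise,\cr}\cr
\theta_t(\beta+q,\omega)&=\theta_{t-p}(\beta,\omega).\cr}\eqno(1.1)$$
The values $\theta_0(\beta,\omega)$ with $0\le\beta<q$ are free, and they determine the rest. For fixed $t$ and $\beta$ the three numbers $\theta_t(\beta,\omega)$ are distinct. Put
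$$\gamma_t(\beta)=\theta_t(\beta,w_\beta(t))-\theta_t(\beta,w_\beta(t-1)),$$
$$R_t(y)=\sum_\beta{\gamma_t(\beta)\over y-\beta},\qquad \sigma_t=\sum_\beta\gamma_t(\beta).$$
Thus $R_t$ has a pole at $\beta$ exactly when $w_\beta$ jumps at $t$, and $R_{t+p}(y)=R_t(y-q)$.

\proclaim Lemma 1.1. The free values can be chosen so that $\sigma_t>0$ for all $t$.

\noindent{\it Proof. } The sequence $\sigma_t$ has period $p$. Let $w_\beta$ be a step in the list with its jump at $i$. Adding an integer to $\theta_0(\beta,w_\beta(i))$ adds that integer to $\sigma_i$, and it leaves $\sigma_j$ unchanged for $j\not\equiv i$ mod $p$. \qed

We fix such a choice and define $f$ by (0.1). Set $\Phi_t=V\circ H_{t-1}\circ\cdots\circ V\circ H_0$, with $\Phi_0$ the identity. Since $L$ commutes with $V$ and $H_{t+p}=L^{-1}\circ H_t\circ L$, we have
$$f^k=L^k\circ\Phi_{kp}.\eqno(1.2)$$

\bigskip\noindent{\bf \S2. Motion of the blowup fibers. }
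In $\P^1\times\P^1$ let $\Sigma_x=\{x=\infty\}$ and $\Sigma_y=\{y=\infty\}$. A curve and its strict transforms will have the same name. Let $B\subset\Z$ be finite, and let $S_\beta$, $\beta\in B$, and $S$ be finite subsets of $\C$ containing 0. We build a surface from these sets by two levels of blowups.

First we blow up $(\infty,\beta)$ for $\beta\in B$. The resulting fiber $\cF_\beta$ has coordinate $x(y-\beta)$. For each $\alpha\in S_\beta-\{0\}$ we blow up the point of $\cF_\beta$ with coordinate $\alpha$, and we call the new fiber $\cF_\beta^\alpha$. We write $\cF_\beta^0$ for the line $\{y=\beta\}$. In the same way we blow up $(0,\infty)$ to get a fiber $\cG$ with coordinate $xy$, and then the points $\alpha\in S-\{0\}$ of $\cG$ to get fibers $\cG^\alpha$. We write $\cG^0$ for $\{x=0\}$. These curves are given by $\eta=0$ in the following charts, where $\alpha=0$ is allowed:
$$\eqalign{\cF_\beta:\ (x,y)=(\xi/\eta,\beta+\eta),\qquad&\cF_\beta^\alpha:\ (x,y)=(\alpha/\eta+\xi,\beta+\eta),\cr
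\cG:\ (x,y)=(\eta,\xi/\eta),\qquad&\cG^\alpha:\ (x,y)=(\eta,\alpha/\eta+\xi).\cr}\eqno(2.1)$$
From the charts we read off the following fibers of $x$ and $y$, as divisors:
$$\eqalign{(y=\beta)&=\cF_\beta+\sum_{\alpha\in S_\beta}\cF_\beta^\alpha,\cr
(x=\infty)&=\Sigma_x+\sum_{\beta\in B}\Big(\cF_\beta+\sum_{\alpha\in S_\beta-\{0\}}\cF_\beta^\alpha\Big),\cr
(x=0)&=\cG+\sum_{\alpha\in S}\cG^\alpha,\cr
(y=\infty)&=\Sigma_y+\cG+\sum_{\alpha\in S-\{0\}}\cG^\alpha.\cr}\eqno(2.2)$$
In the next two Lemmas, a map is said to send one curve to another if it is locally biholomorphic at a generic point of the first and maps it into the second.

\proclaim Lemma 2.1. $H_t$ sends each of $\Sigma_x,\Sigma_y,\cF_\beta,\cG$ to itself. It sends $\cF_\beta^\alpha$ to $\cF_\beta^{\alpha+\gamma_t(\beta)}$ for every $\alpha$, and it sends $\cG^\alpha$ to $\cG^{\alpha+\sigma_t}$ if $\alpha\ne0,-\sigma_t$.

\noindent{\it Proof. } Since $R_t$ is finite at a generic point and vanishes at infinity, $H_t$ fixes the generic points of $\Sigma_x$ and $\Sigma_y$ and is locally biholomorphic there. Write $R_t(\beta+\eta)=\gamma_t(\beta)/\eta+\tilde R(\eta)$, with $\tilde R$ holomorphic at 0. In the charts (2.1), $H_t$ fixes $\eta$. It acts by $\xi\mapsto\xi+\gamma_t(\beta)+\eta\tilde R(\eta)$ near $\cF_\beta$, and by $\xi\mapsto\xi+\tilde R(\eta)$ from the chart of $\cF_\beta^\alpha$ to that of $\cF_\beta^{\alpha+\gamma_t(\beta)}$.

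Near a generic point of $\cG$ we may use the coordinates $(1/y,xy)$. For $\cG^\alpha$ with $\alpha\ne0$ we may use $(1/y,\,y(xy-\alpha))$. Write $R_t(y)=\sigma_t/y+\hat R(1/y)/y^2$, with $\hat R$ holomorphic at 0. For $x'=x+R_t(y)$ we find
$$x'y=xy+\sigma_t+\hat R(1/y)/y,\qquad y(x'y-\alpha-\sigma_t)=y(xy-\alpha)+\hat R(1/y),$$
which gives the remaining assertions. \qed

The map $V$ fixes $x$ and adds 1 to each function $x(y-\beta)$. So the same calculation, with the variables exchanged, gives:

\proclaim Lemma 2.2. $V$ sends each of $\Sigma_x,\Sigma_y,\cF_\beta,\cG$ to itself. It sends $\cG^\alpha$ to $\cG^{\alpha+1}$ for every $\alpha$, and it sends $\cF_\beta^\alpha$ to $\cF_\beta^{\alpha+1}$ if $\alpha\ne0,-1$.

Now fix $t_*\ge1$, and let $B$ contain the poles of $R_0,\dots,R_{t_*-1}$. Put $u_0=0$, $u_t'=u_t+\sigma_t$ and $u_{t+1}=u_t'+1$. By Lemma 1.1, $u_0<u_0'<u_1<u_1'<\cdots$. For $0\le t\le t_*$, let $\cX_t$ be the surface built from the sets
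$$\eqalign{S_\beta&=\{\theta_t(\beta,w_\beta(t-1))-\theta_t(\beta,\omega):\omega=0,1,2\},\cr
S&=\{u_t-u_i':0\le i<t\}\cup\{u_t-u_i:t\le i\le t_*\}.\cr}$$
For $0\le t<t_*$, let $\cX_t'$ be the surface built from
$$\eqalign{S_\beta&=\{\theta_t(\beta,w_\beta(t))-\theta_t(\beta,\omega):\omega=0,1,2\},\cr
S&=\{u_t'-u_i':0\le i\le t\}\cup\{u_t'-u_i:t<i\le t_*\}.\cr}$$
We call $\omega$, or $i$, the {\it label} of the corresponding curve $\cF_\beta^\alpha$, or $\cG^\alpha$. Different labels give different values of $\alpha$. The line $\cF_\beta^0$ has label $w_\beta(t-1)$ in $\cX_t$ and label $w_\beta(t)$ in $\cX_t'$. The line $\cG^0$ has label $t$ in both surfaces.

\proclaim Proposition 2.3. For $0\le t<t_*$ the maps $H_t:\cX_t\to\cX_t'$ and $V:\cX_t'\to\cX_{t+1}$ are isomorphisms. The first preserves all the labels $\omega$ and the labels $i\ne t$. The second preserves all the labels $i$ and, for each $\beta$, the labels $\omega\ne w_\beta(t)$.

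\noindent{\it Proof. } The statements about labels follow from Lemmas 2.1--2, equation (1.1) and the definition of $\gamma_t(\beta)$. The excluded values of $\alpha$ do not arise, because only one label in each set has $\alpha=0$.

Now $H_t$ is an automorphism of the open set $\{(x,y)\in\C^2:y\notin B\}$, which lies in both $\cX_t$ and $\cX_t'$. Its complement consists of $\Sigma_x$, $\Sigma_y$ and all the curves (2.1) other than $\cG^0$. We have just matched these components bijectively, so neither $H_t$ nor its inverse contracts a curve. A birational map of smooth projective surfaces with this property is an isomorphism. For $V$ we use the open set $\{(x,y)\in\C^2:x\ne0\}$, whose complement consists of $\Sigma_x$, $\Sigma_y$ and all the curves (2.1) other than the $\cF_\beta^0$. \qed

\bigskip\noindent{\bf \S3. Growth of the degrees. }
Let $C$ be a generic line $\{x={\rm const}\}$, and let $X_t$ and $Y_t$ be the degrees of the two coordinates of $\Phi_t|_C$. Thus $X_0=0$ and $Y_0=1$. Let $\epsilon_0,\epsilon_1,\epsilon_2$ be the standard orthonormal basis of $\R^3$, and put
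$$\delta_t(\beta)=\epsilon_{w_\beta(t)}-\epsilon_{w_\beta(t-1)}.$$
Let $K(t,t)$ be the number of $\beta$ such that $w_\beta$ jumps at $t$. Set $K(s,t)=\sum_\beta\langle\delta_s(\beta),\delta_t(\beta)\rangle$ for $s<t$, and $K(s,t)=0$ for $s>t$.

\proclaim Proposition 3.1. For all $t\ge0$ we have $Y_t=X_t+1$ and
$$Y_{t+1}-Y_t=\sum_{s=0}^tK(s,t)Y_s.\eqno(3.1)$$

\noindent{\it Proof. } Take $t_*>t$, and carry $C$ to each of the surfaces of \S2 by Proposition 2.3. In $\cX_0$ the curve $C$ meets $\Sigma_y$ and each $\cF_\beta^0$ once. It misses $\Sigma_x$, $\cG^0$ and all the blowup fibers. So in every one of the surfaces,
$$C\cdot\Sigma_y=1,\qquad C\cdot\Sigma_x=C\cdot\cF_\beta=C\cdot\cG=0.$$
The line $\cG^0\subset\cX_t$ is the image of the curve with label $i=t$ in $\cX_0$, so it is disjoint from $C$. The last two lines of (2.2) now give $Y_t-X_t=1$.

Let $m_t(\beta)\in\Z^3$ be the vector whose entry $\omega$ is the intersection number of $C$ with the curve $\cF_\beta^\alpha$ of label $\omega$. This vector is the same in $\cX_t$ and $\cX_t'$, and by the first line of (2.2) its entries sum to $Y_t$. The map $V$ can change only the entry $w_\beta(t)$, so
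$$m_{t+1}(\beta)=m_t(\beta)+(Y_{t+1}-Y_t)\,\epsilon_{w_\beta(t)}.$$
Starting from $m_0(\beta)=\epsilon_{w_\beta(-1)}$, we get by induction
$$m_t(\beta)=Y_t\,\epsilon_{w_\beta(t-1)}-\sum_{s=0}^{t-1}Y_s\,\delta_s(\beta).\eqno(3.2)$$
We apply the second line of (2.2) in $\cX_t$ and in $\cX_t'$. Since $V$ does not change $x$, this gives
$$\eqalign{X_t&=\sum_{\beta\in B}\big(Y_t-\langle m_t(\beta),\epsilon_{w_\beta(t-1)}\rangle\big),\cr
X_{t+1}&=\sum_{\beta\in B}\big(Y_t-\langle m_t(\beta),\epsilon_{w_\beta(t)}\rangle\big).\cr}$$
Hence $Y_{t+1}-Y_t=X_{t+1}-X_t=-\sum_\beta\langle m_t(\beta),\delta_t(\beta)\rangle$. Substituting (3.2), we obtain (3.1). \qed

Note that $K(s+p,t+p)=K(s,t)$. We introduce the series $\cY_i=\sum_{k\ge0}Y_{i+kp}z^k$ for $0\le i\le p$, and the polynomials $K_{ij}=\sum_{k\ge0}K(i,j+kp)z^k$ for $0\le i,j<p$. Then (3.1) becomes
$$\cY_{j+1}=\cY_j+\sum_{i=0}^{p-1}K_{ij}\cY_i\quad(0\le j<p),\qquad \cY_0=1+z\cY_p.\eqno(3.3)$$

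\proclaim Lemma 3.2. If $Y_p>1$, then the radius of convergence of $\cY_0$ is $1/\lambda(f)$.

\noindent{\it Proof. } Let $D$ be the class of bidegree $(1,1)$ on $\P^1\times\P^1$. We compute intersection numbers on a surface where all the maps involved are resolved. Since the dynamical degree is a birational invariant, $\lambda(f)=\lim(f^{k*}D\cdot D)^{1/k}$. By (1.2), $f^{k*}D\cdot C=X_{kp}+Y_{kp}=2Y_{kp}-1$.

The class $C+f^*C$ is nef and has self-intersection $2X_p>0$. So it is big, and $c(C+f^*C)-D$ is effective for some integer $c>0$. The class $D-C$ is also effective. Intersecting both with the nef class $f^{k*}D$, we get
$$2Y_{kp}-1\le f^{k*}D\cdot D\le2c\,(Y_{kp}+Y_{(k-1)p}).$$
Thus $\lambda(f)=\limsup Y_{kp}^{1/k}$. \qed

\bigskip\noindent{\bf \S4. Choice of the words. }
The matrix $(K_{ij})$ is a sum of contributions from the words of the list. A jump at time $i+kp$ adds 1 to $K_{ii}$. Two jumps of the same word, at times $s=i+kp<t=j+k'p$, add $\langle\delta_s,\delta_t\rangle z^{k'-k}$ to $K_{ij}$. We need four types of word, each described by its successive values and its jumps. Here $0\le i\le j<p$.
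\smallskip
\itemitem{(I)} Values $0,1$; jump at $i$. This step adds 1 to $K_{ii}$.
\itemitem{(II)} Values $0,1,2$; jumps at $i<j+kp$. This adds 1 to $K_{ii}$, 1 to $K_{jj}$, and $-z^k$ to $K_{ij}$.
\itemitem{(III)} Values $0,1,0,2$; jumps at $i<i+p<j+kp$. This adds $2-2z$ to $K_{ii}$, 1 to $K_{jj}$, and $z^k-z^{k-1}$ to $K_{ij}$.
\itemitem{(IV)} Values $0,1,0,1$; jumps at $i,\ i+1,\ i+p$, where $i+1<p$. This adds $2+2z$ to $K_{ii}$, 1 to $K_{i+1,i+1}$, $-2$ to $K_{i,i+1}$, and $-2z$ to $K_{i+1,i}$.
\smallskip
\noindent When $i=j$, the three contributions in (II) or (III) are added together.

For a power series $g=\sum c_kz^k$ we put $\|g\|=\sum(k+1)|c_k|$. This norm is submultiplicative. Let $n,r,J,M$ be positive integers, and set
$$\Delta=1+2z,\quad N=18+4z,\quad a=M^6-M^5\Delta,\quad b=a+M^3.\eqno(4.1)$$
Let $\cE$ be the set of polynomials
$$\sum_{\ell=0}^{J-1}\big((g_\ell-M^4)+a(h_\ell-M^4)\big)b^\ell,\eqno(4.2)$$
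where $g_\ell,h_\ell\in\Z[z]$ have norm at most $M^4$.

\proclaim Proposition 4.1. Suppose that $M\ge12J$, that $E_0,E_1,E_2\in\cE$, and that $A=\sum A_kz^k\in\Z[z]$ satisfies
$$2\sum_{k\ge2}k|A_k|\le-A_1\le{A_0-2\over4}.\eqno(4.3)$$
Then there is a list of words for which $\cY_0=\Delta^n/(\Delta^n-z\Theta)$, where
$$\Theta=\Delta^nE_0+a^2N^n\big(E_1+a^2A^r(E_2+a^2b^J)\big).\eqno(4.4)$$

\noindent{\it Proof. } Let $p=6+2n+r+J$. We first describe a matrix $(K_{ij})$ and solve (3.3) for it, and then we find the words. The polynomials $1+K_{ii}$, for $i=0,\dots,p-1$, are to be
$$a,\ a,\ \underbrace{5+2z,\ 4,\ \dots,\ 5+2z,\ 4}_{n\ {\rm pairs}},\ a,\ a,\ \underbrace{A,\dots,A}_{r},\ a,\ a,\ \underbrace{b,\dots,b}_{J}.\eqno(4.5)$$
If $i,i+1$ are the positions of a pair $5+2z,\,4$, we set $K_{i,i+1}=-2$ and $K_{i+1,i}=-2z$. Number the three pairs $a,a$ by $\nu=0,1,2$. If $i,i+1$ are the positions of pair $\nu$, we write $E_\nu$ in the form (4.2) and set
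$$K_{i,p-1-\ell}=g_\ell-M^4,\qquad K_{i+1,p-1-\ell}=h_\ell-M^4\qquad(0\le\ell<J).\eqno(4.6)$$
All other entries are zero.

At a pair $5+2z,\,4$ the equations (3.3) read
$$\Delta\cY_{i+1}=(5+2z)\cY_i,\qquad\cY_{i+2}=4\cY_{i+1}-2\cY_i,$$
so $\cY_{i+2}=\Gamma\cY_i$ with $\Gamma=N/\Delta$. At a position marked $a$ or $A$, the series $\cY_i$ is just multiplied by $a$ or $A$. So the ratios $\cY_i/\cY_0$ at the six positions marked $a$ are
$$1,\quad a,\quad a^2\Gamma^n,\quad a^3\Gamma^n,\quad a^4\Gamma^nA^r,\quad a^5\Gamma^nA^r,$$
and $\cY_{p-J}=a^6\Gamma^nA^r\cY_0$. In the last $J$ equations, a term $K_{i,p-1-\ell}\cY_i$ from (4.6) contributes to $\cY_p$ with the factor $b^\ell$. Therefore
$$\cY_p=\big(E_0+a^2\Gamma^nE_1+a^4\Gamma^nA^rE_2+a^6\Gamma^nA^rb^J\big)\cY_0=\Delta^{-n}\Theta\,\cY_0.$$
With $\cY_0=1+z\cY_p$, this is the formula we want.

Now we find the words. A pair $5+2z,\,4$, with its two off-diagonal entries, is given by one word of type (IV) and two steps at each of the two positions.

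At a position $i$ marked $A$ we use words with $j=i$. Type (II) contributes $2-z^k$ for any $k\ge1$. The words of type (III) with $k=2,\dots,m$ together contribute $3(m-1)-(2m-1)z+z^m$. With these we produce each term $A_mz^m$, $m\ge2$, according to its sign. By (4.3) the coefficient of $z$ then lies between $A_1$ and 0, and we lower it to $A_1$ with copies of $2-z$. The constant term is now at most
$$3\sum_{m\ge2}m|A_m|+2|A_1|\le4|A_1|\le A_0-2.$$
A positive number of steps raises it to $A_0-1$.

Next consider one of the $6J$ entries $K_{ij}=g-M^4$ in (4.6), with $g=\sum c_mz^m$. Here $i<j$. The words of type (III) with $k=1,\dots,m$ together add $z^m-1$ to $K_{ij}$, and type (II) adds $-z^m$ for any $m\ge0$. We use these to produce the terms $c_mz^m$ with $m\ge1$. We then correct the constant term with $M^4-c_0-\sum_{m\ge1}\max(c_m,0)$ words of type (II). This number is nonnegative because $\|g\|\le M^4$. In all, the entry takes at most $M^4+\|g\|\le2M^4$ words.

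Each of these words adds $0$, $1$ or $2-2z$ to a given diagonal entry. So a diagonal entry at a position marked $a$ or $b$ has received $c-c'z$, with $0\le c,c'\le24JM^4\le2M^5$. We add $2M^5-c'$ copies of $2-z$. The coefficient of $z$ becomes $-2M^5$, as (4.1) requires, and the constant term is at most $6M^5<M^6-M^5-1$. A positive number of steps completes the entry to $a-1$ or $b-1$. Every position has received a step, so these words form a list of period $p$. \qed

For an illustration of (3.3), take $p=2$ and only the pair $5+2z,\,4$. The degrees $Y_t$ are $1,5,18,82,292,\dots$, and $\cY_0=(1+2z)/(1-16z-4z^2)$.

The parts of (4.4) have different purposes. The product $a^6N^nA^rb^J$ will approximate a given polynomial, and $E_0,E_1,E_2$ will remove the error. The factor $N^n$ compensates for the sign condition on $A_1$ in (4.3).

\bigskip\noindent{\bf \S5. Division with rounding. }
In this section $n$, $J$ and a radius $1<\tau<2$ are fixed, and $M$ is a large power of 2. We consider functions depending on $M$ which are holomorphic near the disk $\{|z|\le\tau\}$ and have real Taylor coefficients. Such a function is {\it moderate} if it is bounded on the disk by a fixed power of $M$. The constants below may depend on these powers, but not otherwise on the functions. We write $X\preceq Y$ if $X=O(Y\log^cM)$ for a fixed $c$. By Cauchy's estimates, $\|g\|=O(\max_{|z|\le\tau}|g|)$.

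Let $[g]$ be the series obtained by replacing each Taylor coefficient of $g$ by a nearest integer.

\proclaim Lemma 5.1. If $g$ is moderate, then $[g]$ is a moderate polynomial, and $\|g-[g]\|\preceq1$.

\noindent{\it Proof. } The coefficient of $z^k$ in $g$ has modulus at most $M^c\tau^{-k}$. This is less than $1/2$ from some index $k_0=O(\log M)$ on. So $[g]$ has degree less than $k_0$ and coefficients at most $M^c+1$, and hence it is moderate. The coefficients of $g-[g]$ are bounded by $1/2$ for $k<k_0$, and by $\tau^{k_0-k}/2$ for $k\ge k_0$. Thus $\|g-[g]\|=O(\log^2M)$. \qed

\proclaim Lemma 5.2. Let $F,G\in\Z[z]$ be moderate, with $|G|\ge1$ on $\{|z|\le\tau\}$. Then $F=GF'+e$, where $F',e\in\Z[z]$ are moderate, $\|F'\|\preceq\|F/G\|+1$, and $\|e\|\preceq\|G\|$.

\noindent{\it Proof. } Take $F'=[F/G]$. Then $e=G\cdot(F/G-[F/G])$, and Lemma 5.1 applies. \qed

We call this {\it dividing $F$ by $G$}. Let
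$$E_*=-M^4(1+a)\sum_{\ell=0}^{J-1}b^\ell$$
be the element of $\cE$ with all $g_\ell=h_\ell=0$. The digits of an expansion in base $b$ are too large to serve as the $g_\ell$. We use the relation $b-a=M^3$ to split each of them into two smaller ones.

\proclaim Lemma 5.3. If $e\in\Z[z]$ is moderate and $\|e\|\le M^{6J-6}$, then $E_*+e\in\cE$ for $M$ large.

\noindent{\it Proof. } We have $\|b\|=O(M^6)$ and $\|1/b\|=O(M^{-6})$. Dividing $J-1$ times by $b$, we get
$$e=\sum_{\ell=0}^{J-2}e_\ell b^\ell+\mu_{J-1}b^{J-1},\qquad\|e_\ell\|\preceq M^6,\quad\|\mu_{J-1}\|\preceq1.$$
Dividing $e_\ell$ by the constant $M^3$, we get $e_\ell=\mu_\ell+M^3\nu_\ell$, with $\|\mu_\ell\|,\|\nu_\ell\|\preceq M^3$. Put $\nu_{-1}=\nu_{J-1}=0$. Since $M^3b^\ell=b^{\ell+1}-ab^\ell$,
$$e=\sum_{\ell=0}^{J-1}\big((\mu_\ell+\nu_{\ell-1})-a\nu_\ell\big)b^\ell.$$
For large $M$, the polynomials $g_\ell=\mu_\ell+\nu_{\ell-1}$ and $h_\ell=-\nu_\ell$ have norm at most $M^4$. \qed

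The next Lemma is the reason for taking $M$ to be a power of 2.

\proclaim Lemma 5.4. Let $W=a^2N^n$. For every moderate $F\in\Z[z]$ there is a moderate $e\in\Z[z]$ such that $\|e\|\preceq M^{12}$ and $F-\Delta^ne\in W\Z[z]$.

\noindent{\it Proof. } Modulo $\Delta$ we have $a\equiv M^6$, $N\equiv16$ and $-2z\equiv1$. So $W\equiv2^s$ with $s=O(\log M)$, and $(-z)^sW\equiv1$. Write $1-(-z)^sW=\Delta\chi$ with $\chi\in\Z[z]$. Since $|\Delta|\ge1$ on the circle $|z|=\tau$, the maximum principle shows that $\chi$ is moderate. Also $\Delta^n\chi^n\equiv1$ modulo $W$. As $|W|\ge1$ on the disk, we may divide $\chi^nF$ by $W$. The remainder $e$ has the required properties. \qed

\bigskip\noindent{\bf \S6. Realizing a Pisot number. }
Let $\lambda$ be a Pisot number of degree $d$ whose other conjugates $\lambda_2,\dots,\lambda_d$ have modulus at most $\rho$. Set
$$\varphi(z)=\prod_{i=2}^d(1-\lambda_iz),\qquad P(z)=(1-\lambda z)\varphi(z)\in\Z[z].$$
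All constants in this section depend only on $d$ and $\rho$. Fix $\tau>1$ with $\tau^4<\min(2,1/\rho)$. Then $\varphi$ and $1/\varphi$ are uniformly bounded on $\{|z|\le\tau^4\}$.

\proclaim Lemma 6.1. There are positive integers $n,r$, depending only on $d$ and $\rho$, such that the function $\psi=\big(\varphi(z)(1+2z/9)^{-n}\big)^{1/r}=1+\sum_{k\ge1}\psi_kz^k$ satisfies
$${1\over r}+2\sum_{k\ge2}k|\psi_k|\le-\psi_1\le{1\over5}.\eqno(6.1)$$

\noindent{\it Proof. } Put $\Psi=\log\varphi-n\log(1+2z/9)=\sum_{k\ge1}\Psi_kz^k$. Then $k\Psi_k=n(-2/9)^k-\sum_{i\ge2}\lambda_i^k$, so
$$-\Psi_1-2\sum_{k\ge2}k|\Psi_k|\ge n\Big({2\over9}-{8\over63}\Big)-{2d\over1-\rho}={2n\over21}-{2d\over1-\rho}.$$
Fix $n$ so that the right hand side is at least 2. Now $\|\Psi\|$ is bounded in terms of $d$ and $\rho$. Since $\psi=\exp(\Psi/r)$, we have $\psi_1=\Psi_1/r$, and $\|\psi-1-\Psi/r\|\le\|\Psi\|^2/r^2$ when $r\ge\|\Psi\|$. So (6.1) holds for a fixed large $r$. \qed

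\noindent{\it Proof of Theorem 2. } Take $n,r$ from Lemma 6.1, and put $J=4r+3$. Let $M$ be the largest power of 2 with $18^nM^{20r+6J+36}\le\lambda$, so that $M\to\infty$ with $\lambda$. Define $U>0$ by
$$\lambda=18^nM^{6J+36}U^r.$$
Then $M^{20}\le U=O(M^{20})$. We will solve (4.4) for the integer polynomial
$$\Theta={\Delta^n-P\over z}=\lambda\varphi+{\Delta^n-\varphi\over z}.\eqno(6.2)$$

We begin with the choice of $A$. Put
$$W=a^2N^n,\qquad Z=a^2b^J+E_*,\qquad\Theta'=\Theta-(\Delta^n+W)E_*.$$
On the disk $\{|z|\le\tau^4\}$, both $a$ and $b$ are $M^6(1+O(1/M))$, and $E_*=O(M^{6J+4})$. Hence $Z=M^{6J+12}(1+O(1/M))$ and $\Theta'=\lambda\varphi+O(M^{6J+16})$ there. It follows that
$${\Theta'\over Wa^2Z}=U^r\psi^r\,(1+O(1/M)).$$
For large $M$ this function has a holomorphic $r$th root $g=U\psi\,(1+O(1/M))$ on the same disk, with real Taylor coefficients $g_k=O(U\tau^{-4k})$. We set $A=[g]$.

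By Lemma 5.1, $\|A-g\|\preceq1$, so $\|A/U-\psi\|=O(1/M)$. By (6.1), the polynomial $A$ satisfies (4.3) for large $M$. Further,
$$|A_k-g_k|\le\min(1/2,|g_k|)\le|g_k|^{1/2}=O(U^{1/2}\tau^{-2k}).$$
So $A-g=O(U^{1/2})$ on $\{|z|\le\tau\}$, and there $|A|$ lies between two positive constant multiples of $M^{20}$. In particular we may divide by $a^2A^r$, and
$$\|g/A-1\|\le\|g-A\|\,\|1/A\|\preceq M^{-20}.\eqno(6.3)$$

Next we remove the error, which is the moderate integer polynomial
$$F=\Theta'-Wa^2A^rZ=Wa^2Z(g^r-A^r).$$
By Lemma 5.4, $F=\Delta^ne_0+WF_1$ with $e_0,F_1\in\Z[z]$ moderate. Dividing $F_1$ by $a^2A^r$, we write $F_1=e_1+a^2A^re_2$. To estimate $e_2$, we use
$${F_1\over a^2A^r}=Z\big((g/A)^r-1\big)-{\Delta^ne_0\over Wa^2A^r}.$$
By (6.3) the first term has norm $\preceq M^{6J-8}$. The second has norm $\preceq1$. So Lemmas 5.2 and 5.4 give
$$\|e_0\|\preceq M^{12},\qquad\|e_1\|\preceq M^{20r+12},\qquad\|e_2\|\preceq M^{6J-8}.$$
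Each exponent is strictly less than $6J-6=24r+12$. By Lemma 5.3, the polynomials $E_\nu=E_*+e_\nu$, $\nu=0,1,2$, belong to $\cE$ for large $M$. With these choices the right hand side of (4.4) equals
$$(\Delta^n+W)E_*+Wa^2A^rZ+\Delta^ne_0+W(e_1+a^2A^re_2).$$
The last two terms add up to $F$, so the whole expression is $\Theta$.

For large $M$ we also have $M\ge12J$. By Proposition 4.1 and (6.2), there is a list of words with
$$\cY_0={(1+2z)^n\over(1-\lambda z)\varphi(z)}.$$
This series has radius of convergence $1/\lambda$, and $Y_p=\Theta(0)=\lambda+O(1)>1$. By Lemma 3.2, the map $f$ of \S1 has $\lambda(f)=\lambda$. All the lower bounds imposed on $M$ depend only on $d$ and $\rho$, so they hold once $\lambda\ge\lambda_0(d,\rho)$. \qed

\bigskip\noindent{\bf \S7. Counting dynamical degrees. }
Pisot polynomials of large trace may be counted as lattice points; see Akiyama and Peth\H o [AP]. We include the short argument, because we must also keep track of the conjugates. For $0<\rho\le1$, let $\Omega_\rho$ be the set of $c\in\R^{d-1}$ such that all roots of
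$$Q_c(x)=x^{d-1}+c_1x^{d-2}+\cdots+c_{d-1}$$
have modulus less than $\rho$. This set is bounded and semi-algebraic, so its boundary has measure zero. Its volume tends to $v_{d-1}$ as $\rho\to1$.

\medskip
\noindent{\it Proof of Theorem 1. } Let $\lambda>d$ be a Pisot number of degree $d$, and let $t$ be its trace. Then $|t-\lambda|<d$, and the minimal polynomial has the form $x^d-tQ_c(x)$ with $c\in t^{-1}\Z^{d-1}$. Comparing this with $(x-\lambda)\prod_{i\ge2}(x-\lambda_i)$, we see that the coefficients of $Q_c$ and $\prod_{i\ge2}(x-\lambda_i)$ differ by $O(1/t)$. So $c$ lies within $O(1/t)$ of $\Omega_1$, and there are at most $(v_{d-1}+o(1))t^{d-1}$ choices for it. Summing over $t\le T+d$, we find at most $(v_{d-1}+o(1))T^d/d$ Pisot numbers $\lambda\le T$ of degree $d$.

The minimal polynomial of a Salem number $\lambda\le T$ of degree $d$ is reciprocal and has coefficients $O(T)$. So there are only $O(T^{d/2})$ such numbers. The same upper bound therefore holds for Pisot and Salem numbers together, and by [DF] it holds for $\Lambda(\C)$.

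For the lower bound, fix $\rho<\rho'<1$. Let $t$ be a large integer, and take $c\in\Omega_\rho\cap t^{-1}\Z^{d-1}$ with $c_{d-1}\ne0$. There are $({\rm vol}\,\Omega_\rho+o(1))t^{d-1}$ such points. On the circle $|x|=\rho'$ we have $|Q_c|\ge(\rho'-\rho)^{d-1}$. By Rouch\'e's theorem, $x^d-tQ_c(x)$ has $d-1$ roots of modulus less than $\rho'$. The remaining root $\lambda$ is real, and $|\lambda-t|<d$.

A monic integer polynomial with all its roots in the open unit disk is a power of $x$. Since $c_{d-1}\ne0$, it follows that $x^d-tQ_c(x)$ is irreducible. So $\lambda$ is a Pisot number of degree $d$, and different pairs $(t,c)$ give different numbers. By Theorem 2, $\lambda\in\Lambda(\Q)$ as soon as $t\ge\lambda_0(d,\rho')+d$. Summing over $t\le T-d$, we find at least $({\rm vol}\,\Omega_\rho+o(1))T^d/d$ elements $\lambda\le T$ of degree $d$ in $\Lambda(\Q)$. We let $\rho\to1$ to finish the proof. \qed

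\bigskip
\centerline{\bf References}
\medskip

\item{[AP]} S. Akiyama and A. Peth\H o, On the distribution of polynomials with bounded roots II. Polynomials with integer coefficients, Unif.\ Distrib.\ Theory 9 (2014), 5--19.

\item{[BK1]} E. Bedford and K. Kim, Continuous families of rational surface automorphisms with positive entropy, Math.\ Ann.\ 348 (2010), 667--688. arXiv:0804.2078

\item{[BK2]} E. Bedford and K. Kim, Dynamics of rational surface automorphisms: Rotation domains, Amer.\ J. Math.\ 134 (2012), 379--405. arXiv:0907.3339

\item{[BC]} J. Blanc and S. Cantat, Dynamical degrees of birational transformations of projective surfaces, J. Amer.\ Math.\ Soc.\ 29 (2016), 415--471.

\item{[Bo]} A. Bot, The ordinal of dynamical degrees of birational maps of the projective plane, C. R. Math.\ 362 (2024), 117--134.

\item{[Br]} S. Brandhorst, On the stable dynamical spectrum of complex surfaces. arXiv:1708.06169

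\item{[DF]} J. Diller and C. Favre, Dynamics of bimeromorphic maps of surfaces, Amer.\ J. Math.\ 123 (2001), 1135--1169.

\item{[H]} R. Halburd, Elementary exact calculations of degree growth and entropy for discrete equations, Proc.\ R. Soc.\ A 473 (2017), 20160831.

\item{[Ka]} N. Katz, Rigid Local Systems, Annals of Math.\ Studies 139, Princeton University Press, 1996.

\item{[Ki]} K. Kim, Salem/Pisot numbers in the Weyl spectrum. arXiv:2312.17729

\item{[M]} C. McMullen, Dynamics on blowups of the projective plane, Publ.\ Math.\ IH\'ES 105 (2007), 49--89.

\item{[T]} T. Takenawa, Discrete dynamical systems associated with root systems of indefinite type, Commun.\ Math.\ Phys.\ 224 (2001), 657--681.

\item{[U]} T. Uehara, Rational surface automorphisms with positive entropy, Ann.\ Inst.\ Fourier 66 (2016), 377--432.

\bye
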